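\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\np}[1]{\|#1\|_{\psi}}

\title{Gaussian concentration for plane maps, constellations and quasiconstellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that uniform plane maps satisfy the bounded differences inequality known for independent random variables. The distance between two maps with $n$ edges is the number of corners that must be slit open in order to sew one into the other. We show that every Lipschitz function for this distance has Gaussian tails at the scale $\sqrt n$, which is optimal.

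The result holds for uniform maps with $n$ edges, and for uniform $p$-constellations and quasi-$p$-constellations with any prescribed face degrees, with a constant depending only on $p$. It applies for instance to pattern counts, to the independence number, to eigenvalue counts and to the quenched free energy of the Potts model.

The proof couples a uniform map with a map of arbitrary law by exploring their encoding trees at the same time. The same coupling is used twice: inside each face, and between the faces.
\end{abstract}

\section{Introduction}

Slit-slide-sew bijections were introduced by Bettinelli \cite{Bet14,Bet20} and extended to constellations by Bettinelli and Korkotashvili \cite{BK}. By a surgery along one path, they turn a uniform plane map into a uniform plane map with slightly different face degrees. Here, we ask how much surgery is needed to turn a uniform map into a map of \emph{arbitrary} law. The answer has the same form as for a product measure, and it yields a general concentration inequality.

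Such inequalities are a basic tool for independent variables and for uniform permutations \cite{McD89,Mau79}, and hence for the usual models of random graphs. They control parameters that no generating function can follow. They do not pass to plane maps by conditioning, because planarity is far too unlikely.

\paragraph{Hypermaps.}
We use the terminology of \cite{BK}. Fix $p\ge2$. A \emph{$p$-hypermap} is a plane map with light and dark faces, in which every edge separates a light face from a dark one and all dark faces have degree $p$. Its \emph{type} $\mathbf a=(a_1,\dots,a_r)$ lists the degrees of its light faces, so that it has $n=a_1+\dots+a_r$ edges. It is a \emph{$p$-constellation} if $p$ divides every $a_j$, and a \emph{quasi-$p$-constellation} if this fails for exactly two indices. A \emph{uniform} hypermap of type $\mathbf a$ is drawn uniformly among those whose light faces are numbered and each carry a marked corner.

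We identify an ordinary map with the $2$-hypermap obtained by inflating its edges into dark faces. Bipartite maps are then the $2$-constellations.

\paragraph{Sewing distance.}
Orient every edge so that its light face lies to its left. Let $\lambda(e)$ and $\delta(e)$ be the edges following $e$ along its light face and along its dark face. The \emph{sewing distance} between two $p$-hypermaps with the same number of edges is
\[
\dd(\m,\m')=\min\Big(\#\{e:\lambda(e)\ne\lambda'(e)\}+\#\{e:\delta(e)\ne\delta'(e)\}\Big),
\]
where the minimum is over all identifications of the two edge sets. It counts the corners of $\m$ that are not corners of $\m'$.

\paragraph{Concentration.}
Our main results are the following.

\begin{thm}[Prescribed degrees]\label{thmmain}
For every $p\ge2$, there is a constant $C_p$ with the following property. Let $M$ be a uniform $p$-constellation or quasi-$p$-constellation of any type, with $n$ edges, and let $F$ be $1$-Lipschitz for the sewing distance. Then
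\begin{equation}\label{eqmain}
\Pb\big(|F(M)-\E F(M)|\ge t\big)\le 2\exp\Big(-\frac{t^2}{C_p\,n}\Big)\qquad\text{for all }t\ge0.
\end{equation}
\end{thm}

\begin{thm}[General maps]\label{thmgen}
Inequality \eqref{eqmain} also holds, with an absolute constant, when $M$ is a uniform rooted plane map with $n$ edges.
\end{thm}

Theorem~\ref{thmmain} makes no assumption on the sizes of the faces. A single constant covers trees, quadrangulations with or without a boundary, and bipartite maps with heavy-tailed degrees, although their geometries are very different. The case $p=3$ includes Eulerian triangulations.

By \cite{BG99}, an equivalent statement is that a law of relative entropy $H$ with respect to the uniform one can be coupled with it at mean sewing distance $O(\sqrt{nH})$. This answers our initial question.

\paragraph{Graph parameters.}
The number of occurrences of a fixed pattern of faces is a Lipschitz function. So are many nonlocal parameters.

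\begin{corol}\label{corgraph}
Let $\varphi$ be a parameter of finite multigraphs that changes by at most $c$ when two vertices are identified. In the setting of either theorem, $\varphi(M)/2c$ satisfies \eqref{eqmain}. In particular, the variance of $\varphi(M)$ is $O(c^2n)$.
\end{corol}

Indeed, attach the ends of the edges to one another using only the corners common to $\m$ and $\m'$. The graphs of $\m$ and $\m'$ both come from the resulting graph by at most $\dd(\m,\m')$ identifications, so $\varphi$ is $2c$-Lipschitz.

The corollary applies to the independence, matching and domination numbers, and to the size of a smallest feedback vertex set. By interlacing, it applies to the number of adjacency eigenvalues below any threshold. It also applies, with $c=|\log q|$ and at every temperature, to the logarithm of the partition function of the random cluster model with parameter $q$.

\begin{rem}
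The scale $\sqrt n$ cannot be improved: the number of leaves of a uniform plane tree already has variance of order $n$. We do not treat prescribed types with more than two degrees outside $p\mathbb N$, nor positive genus.
\end{rem}

\paragraph{Earlier results.}
Concentration and asymptotic normality are known for submap counts, vertex degree counts and pattern counts in several families of maps \cite{GW04,DP13,DHW,Hai26}. Laws of large numbers for local statistics of Boltzmann maps are proved in \cite{Stu21}. For random trees, martingale inequalities for general parameters appear in \cite{GIKM,ISZ}. To our knowledge, no inequality covering all Lipschitz parameters was available for uniform maps or quadrangulations.

\paragraph{Methodology.}
We encode a constellation by a tree of faces, whose free sides are sewn together like parentheses. If two such trees differ in a few places, the two maps can be slit into the same pieces. The price of a piece is the length of its slit, which we call its \emph{depth}.

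The depth of a typical subtree has a tail of order $h^{-2}$. Its second moment thus diverges, which is an obstacle to a direct bounded differences argument. We instead run Marton's coupling \cite{Mar86,Mar96} from the top of the tree downward; see \cite{Sam17} for related inequalities on permutations. In this order, we decide to detach a subtree before looking at it, so that only its \emph{mean} depth matters.

A large face is itself encoded by a tree, and we treat it by the same coupling. This costs a logarithmic factor per face. The factor only involves the proportion of edges lying in larger faces, and it disappears when we sum over the faces.

\paragraph{Organization of the paper.}
Section~\ref{secprel} presents the encoding and the estimates on depths. Section~\ref{seccoup} builds the coupling and proves Theorem~\ref{thmmain} for constellations. Section~\ref{secext} deduces the remaining cases, using the bijections of \cite{BK} and of Ambj\o rn and Budd \cite{AB13}.

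\section{Preliminaries}\label{secprel}

We write $A\lesssim B$ when $A\le CB$ for a constant $C$ depending only on $p$.

\paragraph{Transport and entropy.}
Let $\np X=\inf\{s>0:\E e^{X^2/s^2}\le2\}$ be the sub-Gaussian norm. Up to constants, $\np X\le s$ is equivalent to the tail bound $\Pb(|X|\ge t)\le 2e^{-t^2/s^2}$, and $\np{X-\E X}\lesssim\np X$. Our aim is thus to prove that $\np{F(M)-\E F(M)}\lesssim\sqrt n$.

For laws $\mu$, $\nu$ on a finite pseudometric space, $W(\mu,\nu)$ is the least mean distance in a coupling and $H(\nu|\mu)=\sum_x\nu(x)\log(\nu(x)/\mu(x))$. The entropy inequality $\E_\nu Y\le H(\nu|\mu)+\log\E_\mu e^Y$ gives, with the norm taken under $\mu$,
\begin{equation}\label{eqent}
\E_\nu X\le\np X\sqrt{1+H(\nu|\mu)}.
\end{equation}
The next lemma is classical \cite{Mar86,BG99}.

\begin{lem}\label{lemtrans}
Assume that $W(\mu,\nu)\le s\sqrt{1+H(\nu|\mu)}$ for every $\nu$. Then $\np{F-\E_\mu F}\lesssim s$ for every $1$-Lipschitz $F$, and $W(\mu,\nu)\lesssim s\sqrt{H(\nu|\mu)}$ for every $\nu$.
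\end{lem}

\begin{proof}
Let $\nu$ be $\mu$ conditioned on $A=\{F\ge\E_\mu F+t\}$. Then $t\le s\sqrt{1-\log\mu(A)}$. The same holds for $-F$, whence the first claim. It follows that $\log \E_\mu e^{\theta(F-\E_\mu F)}\lesssim\theta^2s^2$ for all $\theta$. The entropy inequality then gives $\E_\nu F-\E_\mu F\lesssim s\sqrt{H(\nu|\mu)}$, and we conclude by Kantorovich duality.
\end{proof}

\paragraph{Words.}
A \emph{word} is a sequence of distinct letters, each either opening ($+1$) or closing ($-1$). Its partial sums, starting from $0$, are its \emph{levels}, and the last one is its \emph{charge}. Its \emph{depth} $D$ is minus its lowest level, and its \emph{range} $R$ is the difference between its extreme levels. Matching letters as parentheses gives some of them a \emph{mate}. The number $[u]$ of letters of $u$ without a mate equals its charge plus $2D(u)$. Letters matched within a factor remain matched in the whole word. Replacing a factor of charge $1$ by one opening letter does not increase the depth.

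\begin{lem}\label{lemword}
\begin{enumerate}[label=(\textit{\roman*})]
\item If $u$ and $u'$ have the same charge, then at most $[u]+[u']$ letters of $x$ and $y$ have different mates in $xuy$ and in $xu'y$.
\item Starting from a word $u_0$, substitute successively words $u_1,\dots,u_q$ of charge $1$ for opening letters. The mates in the final word agree with those in the separate words $u_0,\dots,u_q$, except for $\lesssim\sum_{i\ge1}(1+D(u_i))$ letters.
\end{enumerate}
\end{lem}

\begin{proof}
The mate of an opening letter is given by the first return to its starting level. If this return occurs neither in $u$ nor in $u'$, it is the same in both words. Closing letters are treated symmetrically. This gives (\textit i), and (\textit{ii}) follows by applying (\textit i) to each substitution.
\end{proof}

\paragraph{Uniform trees.}
Consider $S+1$ distinct \emph{nodes}. Node $x$ has $k_x\ge0$ ordered \emph{slots}, and $\sum_xk_x=S$. We call $k_x$ its \emph{arity}; nodes of arity $0$ are \emph{leaves}. A \emph{tree} is a way to fill all the slots with distinct nodes without creating a cycle.

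Reveal the slots of a uniform tree one at a time, in any adaptive order. When $m$ slots are hidden, the revealed forest has $m+1$ components. The next slot may hold the root of any of the $m$ components that do not contain it; we call these roots \emph{admissible}. Every sequence of admissible choices gives a tree, so each choice is uniform, as in Pitman's construction \cite{Pit99}. This has three consequences.
\begin{itemize}
\item Any acyclic filling of $q$ given slots has probability $1/\big(S(S-1)\cdots(S-q+1)\big)$.
\item Given the revealed forest, contracting its components yields a uniform tree.
\item Given its set of nodes, the subtree held by a slot is uniform.
\end{itemize}
We measure a tree $T$ by the number $\sigma(T)\ge1$ defined by
\[
\sigma(T)^2=\sum_{x\in T}(k_x-1)^2=1+\sum_{x\in T}k_x(k_x-1).
\]
The \emph{rank} of a leaf is the number of slots branching off to the left of its ancestral line.

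\begin{lem}\label{lemsub}
In a uniform tree, let $T_e$ be the subtree held by a given slot $e$ of a node $j$.
\begin{enumerate}[label=(\textit{\roman*})]
\item For $x\ge1$, we have $\Pb(\sigma(T_e)\ge x)\le5/x$.
\item For $h\ge0$, the mean number of leaves of rank $h$ in $T_e$ is at most $1$.
\item For $K\ge1$ and $\kappa=k_j+\sum_{z\ne j,\,k_z\ge K}k_z$, we have
\[
\int_0^K\Pb(\sigma(T_e)>x)\,dx\lesssim1+\log(S/\kappa).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Explore $T_e$ depth first, from right to left, and let $Y$ be the number of slots waiting to be revealed. It goes from $1$ to $0$, with increments $\eta=k_z-1$. The $m$ admissible nodes have total arity less than $m$, so $Y$ is a supermartingale.

For $u\ge-1$, we have $\exp(-u-\frac14\min(u^2,1))\ge1-u$. Hence $\exp(-Y/x-\frac14\sum\min(\eta^2/x^2,1))$, where the sum is over past steps, is a submartingale. Its initial value is at least $1-1/x$. Its final value is at most $1$, and at most $e^{-1/4}$ when $\sigma(T_e)\ge x$. This gives (\textit i).

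Leaves of rank $h$ correspond to steps of $Y$ from $h+1$ to $h$. The supermartingale $\min(Y,h+1)$ goes from $1$ to $0$. When $Y=h+1$, its drift is minus the probability of such a step. This gives (\textit{ii}).

For (\textit{iii}), fix $x\ge2$. Let $A=\{j\}\cup\{z:k_z>x\}$, and let $N$ be its total arity. For $z\ne j$, let $\Gamma_z$ be the event that $z$ belongs to $T_e$ and that none of its strict ancestors in $T_e$ lies in $A$. We claim that $\Pb(\Gamma_z)\le1/N$. This probability is a sum over the possible paths from $e$ to $z$, and the probability of a path depends only on its length. If $z$ is a leaf, the sum is unchanged when $e$ is replaced by any of the $N$ slots of $A$, and these $N$ events are disjoint. For other nodes $z$, there are no more paths of each length than for a leaf. The claim follows.

If $\sigma(T_e)>x$, then $\sum_{z}\min(k_z^2,x^2)\mathbf 1_{\Gamma_z}\ge x^2-1$. Set
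\[
L(x)=k_j+\sum_{z\ne j}\frac{k_z^2}{k_z+x}.
\]
We have $\sum_{z\ne j}\min(k_z^2/x^2,1)\le4|L'(x)|$ and $L(x)\le N+2x|L'(x)|$. By (\textit i) and Markov's inequality,
\[
\Pb(\sigma(T_e)>x)\lesssim\min\Big(\frac1x,\frac{|L'(x)|}N\Big)\lesssim\frac{|L'(x)|}{L(x)}.
\]
We conclude by integrating, since $L$ is nonincreasing, $L(0)=S$ and $L(K)\ge\kappa/2$.
\end{proof}

\paragraph{Tiles and closure.}
Let $\mathbf a$ be a type of $p$-constellations, and set $K_j=(p-1)a_j/p$. The $j$-th \emph{tile} is a light $a_j$-gon, with dark $p$-gons glued along $a_j/p$ of its sides, called \emph{inner edges}. Its boundary consists of $K_j$ \emph{light sides} and $K_j$ \emph{dark sides}, the latter in blocks of $p-1$. We number the light sides and the dark polygons, and call them the \emph{items} of the tile.

A \emph{shape} $w_j$ is a cyclic order on the $a_j$ items, together with a \emph{handle}, which is one of the $p-1$ free sides of the first dark polygon. The word of the tile lists the other sides, starting after the handle and keeping the tile to the left. Light sides are opening and dark sides are closing, so this word has charge $1$.

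We view tile $j$ as a node whose slots are its $K_j$ light sides. We set $S=\sum_jK_j\le n$ and add leaves so as to have $S+1$ nodes. Given shapes $w=(w_j)$ and a tree $T$, glue the handle of each nonroot tile to the slot that holds it. This gives a polygon. The \emph{word of $T$} lists its sides, except the handle of the root. Equivalently, in the word of the root, each light side holding a tile is replaced by the word of the corresponding subtree.

The \emph{closure} of $(w,T)$ is the $p$-constellation obtained by matching all the sides of the polygon as cyclic parentheses and sewing matched sides together. The following is a form of the classical tree encodings \cite{Sch97,BMS00,BDG04}; we include a proof to fix conventions. Distances from a vertex are measured along oriented paths.

\begin{prop}\label{propclos}
If $w$ and $T$ are uniform and independent, their closure is a uniform $p$-constellation of type $\mathbf a$. Its inner edges are those along which the distance from a uniformly chosen vertex decreases.
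\end{prop}

\begin{proof}
In a closure, the sewn pairs form a spanning tree whose heights are the levels, up to a shift. Let $v$ be its lowest vertex. Levels drop by $p-1$ along inner edges and increase by $1$ along all other edges. The heights are therefore the distances from $v$.

Conversely, take a constellation and a vertex $v$. Along each edge, the distance from $v$ varies by $1$ or by $1-p$ \cite[Section~2]{BK}. Each dark face thus has one edge of the second kind, and cutting along the $S$ edges of the first kind yields the tiles. It suffices to show that each of the $S$ choices for the handle of the root comes from exactly one tree. Indeed, the numbers of vertices, of numberings and of corner markings depend only on $\mathbf a$.

Such a tree amounts to assigning each of the $S$ edges either to its end or to the tile on its dark side, in such a way that every vertex other than $v$ and every nonroot tile receives one edge. The former edges then make up a spanning tree of geodesics, and the latter the dual tree of handles. Draw a link from the end of each of the $S$ edges into the tile on its dark side. If the links form a tree, there is exactly one such assignment.

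By Euler's formula, there are $S+1$ tiles and vertices other than $v$, so we only have to exclude a cycle of links. Let $u$ be a vertex of such a cycle closest to $v$. The two edges that define its links at $u$ arrive from opposite sides of the cycle. Geodesics from $v$ to their origins avoid the cycle, a contradiction.
\end{proof}

\paragraph{Ranges and depths.}
The next proposition says that levels are of order $\sqrt\sigma$. This scale, and the comparison with the \L ukasiewicz path used in the proof, come from the work of Marzouk on bipartite maps \cite{Mar19}.

\begin{prop}\label{proprange}
Let $T$ be a uniform tree on any set of tiles and leaves, of total arity $S\ge1$, with independent uniform shapes. The range $R$ of its word satisfies $\E R^4\lesssim\sigma(T)^2$ and $\np R\lesssim\sqrt S$.
\end{prop}

We will mostly use it through the following consequence.

\begin{corol}\label{cordepth}
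In Lemma~\ref{lemsub}, assume that the nodes other than $j$ are leaves or tiles with independent uniform shapes. The depth $D$ of the word of $T_e$ satisfies
\[
\Pb(D>h)\lesssim h^{-2}\qquad\text{and}\qquad\E\big[D\min(D,\sqrt K)\big]\lesssim1+\log(S/\kappa).
\]
\end{corol}

\begin{proof}
Write $\sigma=\sigma(T_e)$ and condition on the nodes of $T_e$. Up to constants, Proposition~\ref{proprange} bounds the two quantities by $\E\min(1,\sigma^2/h^4)$ and by
\[
\E\min(\sigma,\sqrt{\sigma K})\le\int_0^K\Pb(\sigma>x)\,dx+\int_K^\infty\sqrt{K/x}\;\Pb(\sigma>x)\,dx.
\]
We conclude by Lemma~\ref{lemsub}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proprange}]
Let $\ell(u)$ be the level at which the word of the node $u$ starts. Then $R-1$ is the largest difference between the values of $\ell$ at two leaves.

Consider first one tile, of arity $K$. Let $\xi_i$ be the level after its $i$-th dark side, the handle being the last one, so that $\xi_0=\xi_K=0$. The handle is uniform among the dark sides, so the increments of $\xi$ are cyclically exchangeable, and hence centered. The number of light sides met while passing $q$ blocks has mean $(p-1)q$. By Hoeffding's inequality for sampling without replacement \cite{Hoe63}, it deviates by $t$ with probability $\lesssim e^{-ct^2/(q+t)}$, where $c=c(p)>0$. Therefore
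\begin{equation}\label{eqxi}
\E[\xi_i-\xi_{i'}]=0\qquad\text{and}\qquad\|\xi_i-\xi_{i'}\|_8\lesssim|i-i'|^{1/2}.
\end{equation}

A closed walk crosses each interval as often upward as downward. The starting levels of the light sides are thus a rearrangement of $\xi_1,\dots,\xi_K$. Reorder the slots of each tile, by a rule that ignores their numbers, so that the $i$-th one starts at level $\xi_i$. As the numbering of light sides is uniform, this gives a uniform tree $\tilde T$, and $(T,\tilde T)$ is independent of the sequences $\xi$.

List the nodes of $\tilde T$ in preorder. Let $X_u$ be the number of slots branching off to the right of the ancestral line of $u$, so that $X$ is the \L ukasiewicz path. For $u\le v$, the difference $\ell(u)-\ell(v)$ is a sum of independent terms $\xi_i-\xi_{i'}$, with $i$ or $i'$ equal to the arity except at the branching point. The corresponding numbers $|i-i'|$ add up to $X_u+X_v-2\min_{[u,v]}X$. Given $(T,\tilde T)$, \eqref{eqxi} and the Marcinkiewicz--Zygmund inequality yield
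\[
\|\ell(u)-\ell(v)\|_8\lesssim\big(X_u+X_v-2\min\nolimits_{[u,v]}X\big)^{1/2}.
\]
Let $V$ be the $3$-variation of $X$: its cube is the maximum of $\sum_i|X_{u_{i+1}}-X_{u_i}|^3$ over increasing sequences. Let $V^3t(u)$ be the same maximum restricted to times up to $u$. Then $t(u)\in[0,1]$, and the last display is $\lesssim V^{1/2}|t(u)-t(v)|^{1/6}$. As $8/6>1$, Kolmogorov's chaining argument gives
\begin{equation}\label{eqchain}
\E\big[R^8\,\big|\,T,\tilde T\big]^{1/8}\lesssim1+V^{1/2}.
\end{equation}

Write $\sigma=\sigma(T)$ and $N=S+1$. By the cycle lemma, $X$ is obtained by cyclically shifting the steps of a walk $B$ that takes the steps $k_x-1$ in uniform order. So $V$ is at most twice the $3$-variation of $B$. The martingale part of $B$ has $L^2$ norm at most $\sigma$. By L\'epingle's inequality \cite{Lep76}, the $3$-variation of a martingale is bounded in $L^2$ by a constant times the $L^2$ norm of the martingale. The drift of $B$ after $i$ steps is $-(1+B_i)/(N-i)$, whose $L^2$ norm is at most $1/N+\sigma/\sqrt{N(N-i)}$. These norms add up to at most $1+2\sigma$. Thus $\E V^2\lesssim\sigma^2$, and \eqref{eqchain} gives the first claim.

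For a single tile, $\E R\lesssim\sqrt K$, and exchanging two items or moving the handle changes $R$ by $O(p)$. The bounded differences inequality for permutations \cite{Mau79,McD89} gives $\np R\lesssim\sqrt K$. In general, $V\lesssim S$, so $\E[R\,|\,T]\lesssim\sqrt S$ by \eqref{eqchain}. Changing the shape of one tile changes $R$ by at most twice the sum of the ranges of its old and new words. Given $T$, revealing the shapes one at a time therefore gives a martingale whose increments have conditional sub-Gaussian norms $\lesssim\sqrt{K_j}$. The second claim follows.
\end{proof}

\section{Coupling}\label{seccoup}

\subsection{Exploring two trees at once}\label{secexp}

\paragraph{Exploration.}
Let $T$ be a uniform tree on any set of nodes, with $S\ge1$. Number the nodes of positive arity so that $k_1\ge k_2\ge\cdots$. We explore $T$ with a stack. \emph{Visiting} a node pushes its slots on the stack. A \emph{step} pops a slot, reveals its content, and visits this node if it is new. When the stack is empty and some slots are still hidden, we visit the first unvisited node of our list, and call it a \emph{starter}. The root of $T$ is a starter.

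For a slot $e$ of a node $x$, let $T^e$ be the subtree held by $e$, in which the subtrees rooted at starters are replaced by leaves. Contract the revealed components at the moment when $x$ is visited. The component of $x$ becomes a node whose slots form the stack, and the components explored earlier become leaves. Then $T^e$ is the subtree held by $e$ in this uniform contracted tree. In particular, Lemma~\ref{lemsub} applies to $T^e$ conditionally on the past.

Let $m_j$ be the number of hidden slots when $j$ is visited. Let $\kappa_j$ be the number of those that belong to a visited node or to one of the nodes $1,\dots,j$.

\begin{lem}\label{lemstart}
We have $\displaystyle\E\sum_{j\textup{ starter}}\sqrt{k_j}\lesssim\sqrt S$ \ and \ $\displaystyle\sum_jk_j\,\E\log^2(m_j/\kappa_j)\lesssim S$.
\end{lem}

\begin{proof}
Set $S_j=k_1+\dots+k_j$ and $u_j=k_jS/S_j^2$, and let $B_j$ be the event $\{\kappa_j/m_j<S_j/(2S)\}$. We first show that $\Pb(B_j)\lesssim u_j^{3/4}$. We may assume that $u_j<1$. Note that $u_jS\ge1$.

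A step made with $m$ hidden slots picks a given unvisited node with probability $1/m$. So this step is made before the visit of $j$ with probability at most $m/S$, and
\begin{equation}\label{eqmj}
\Pb(m_j\le y)\le(y+1)/S.
\end{equation}
Until $j$ is visited, let $\kappa$ count the hidden slots of visited nodes and of the nodes $1,\dots,j$. Visiting a starter does not change $\kappa$. A step changes it by $Z-1$, where $0\le Z\le k_j$ has conditional mean $(m-\kappa)/m$. Hence $\kappa/m$ is a martingale started from $S_j/S$, whose increments have conditional variance at most $k_j/(m-1)^2$. Stop it when $j$ is visited or when $m\le u_jS$. Its variance is then at most
\[
\sum_{u_jS<m\le S}\frac mS\,\frac{k_j}{(m-1)^2}\lesssim\frac{k_j}S\Big(1+\log\frac1{u_j}\Big).
\]
Chebyshev's inequality and \eqref{eqmj} give $\Pb(B_j)\lesssim u_j(1+\log(1/u_j))\lesssim u_j^{3/4}$.

The sequence $(u_j)$ decreases and $u_1\ge1$. If $i$ is the last index with $u_i\ge1$, then $\sum_{j\le i}\sqrt{k_j}\le S_i/\sqrt{k_i}\le\sqrt S$. The remaining indices, if any, satisfy
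\[
\sum_{j>i}\sqrt{k_j}\,u_j^{3/4}\le k_{i+1}^{1/4}S^{3/4}\sum_{j>i}\frac{k_j}{S_j^{3/2}}\le\frac{3\,k_{i+1}^{1/4}S^{3/4}}{S_{i+1}^{1/2}}=3\,u_{i+1}^{1/4}\sqrt S .
\]
Consequently,
\begin{equation}\label{eqB}
\sum_j\sqrt{k_j}\;\Pb(B_j)\lesssim\sqrt S.
\end{equation}

If $j$ is a starter, then $\kappa_j=k_j$. Either $B_j$ occurs or $m_j\le2Sk_j/S_j$, and the latter has probability at most $3k_j/S_j$ by \eqref{eqmj}. Since $\sum_jk_j^{3/2}/S_j\le\sum_jk_j/\sqrt{S_j}\le2\sqrt S$, the first claim follows from \eqref{eqB}.

Outside $B_j$, we have $m_j/\kappa_j\le2S/S_j$, and $\sum_jk_j\log^2(2S/S_j)\le\int_0^S\log^2(2S/x)\,dx\lesssim S$. On $B_j$, we use $k_j\log^2(m_j/\kappa_j)\le k_j\log^2(S/k_j)\lesssim\sqrt{k_jS}$ together with \eqref{eqB}. This proves the second claim.
\end{proof}

\paragraph{Construction.}
We now allow each node $x$ to carry a mark $w_x$ in some finite set. Let $\mu$ be the uniform law on pairs $(w,T)$, let $\nu$ be any other law, and set $H=H(\nu|\mu)$. We draw $(w',T')$ according to $\nu$ and keep it hidden. We then build $(w,T)$ along its exploration, revealing the same slots and marks on both sides. A node is \emph{fresh} if it has been neither visited nor found in a slot of $T'$.

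\begin{description}[style=nextline]
\item[1. Comparing]
At a step with $m$ hidden slots, each side has $m$ admissible nodes, which include all fresh nodes. We identify these two sets by a bijection fixing the fresh nodes. Let $P$ be the uniform law on this set, and $Q$ the conditional law, given the past, of the content of the slot in $T'$.

\item[2. Filling]
We reveal the content in $T'$. We then draw the content in $T$ so that the pair is a maximal coupling of $Q$ and $P$.

\item[3. Cutting]
If the two choices differ, those of the two chosen nodes that were fresh are declared \emph{cut}. All starters are declared cut as well.

\item[4. Marking]
Right after a node $x$ is visited, we reveal $w'_x$ and draw a uniform $w_x$. We may use any coupling of the two conditional laws, chosen according to the past. We let $H_x$ be the relative entropy of the conditional law of $w'_x$ with respect to the uniform law.
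\end{description}

Each choice for $(w,T)$ is uniform given the past of both sides. So $(w,T)$ has law $\mu$, and the above description of the subtrees $T^e$ remains valid given this larger past. Whether a node is cut is known when it is visited, before its mark is drawn. A node that is not cut was chosen on both sides at the same step, so it lies in the same slot in $T$ and in $T'$.

\begin{prop}\label{propcoup}
We have $\displaystyle\sum_x\E H_x\le H$ \ and \ $\displaystyle\E\sum_{x\textup{ cut}}\sqrt{k_x+1}\lesssim\sqrt{S(1+H)}$.
\end{prop}

\begin{proof}
The conditional probabilities of the revealed values have product $\nu(w',T')$. The corresponding uniform probabilities have product $\mu(w',T')$. Taking logarithms and expectations,
\[
H=\E\sum_{\text{steps}}H(Q|P)+\sum_x\E H_x.
\]
At a given step, a fresh node $x$ is cut with probability $|P(x)-Q(x)|$. By the Cauchy--Schwarz inequality, the nodes cut in this way contribute at most
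\[
\bigg(\E\sum_{\text{steps}}\sum_x\frac{(P(x)-Q(x))^2}{P(x)+Q(x)}\bigg)^{1/2}\bigg(\E\sum_{\text{steps}}\sum_{x\text{ fresh}}\big(P(x)+Q(x)\big)(k_x+1)\bigg)^{1/2}.
\]
The first factor is at most $\sqrt{2H}$, because $\sum(P-Q)^2/(P+Q)\le2\sum(\sqrt P-\sqrt Q)^2\le2H(Q|P)$. The second is at most $\sqrt{2(2S+1)}$, because each side chooses each node at most once. The starters are handled by Lemma~\ref{lemstart}.
\end{proof}

\subsection{One face}\label{secface}

\paragraph{Setting.}
Fix a tile of arity $K$, and a vector $\mathbf D=(D_e)$ of nonnegative integers indexed by its light sides. A \emph{context} consists of two words $x$, $y$ and, for each $e$, a word $u_e$ of charge $1$ and depth at most $D_e$. Given a shape $w$, we substitute the words $u_e$ for the light sides in the word of $w$, and place the result between $x$ and $y$.

For two shapes $w$, $w'$, let $\Delta(w,w';\mathbf D)$ be the sum of
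\begin{itemize}
\item the number of sides whose successor around the tile differs in $w$ and $w'$;
\item the maximum, over all contexts, of the number of letters whose mate differs for $w$ and $w'$, the handle counting as a letter with a special mate.
\end{itemize}
This is a pseudometric on shapes, which is finite by Lemma~\ref{lemword}.

\begin{prop}\label{propface}
Let $\mathbf D$ be a bounded random vector whose coordinates all have the law of some variable $D$, and set $b=1+\E[D\min(D,\sqrt K)]$. Let $\mu$ be the uniform law on shapes. For the pseudometric $\E\Delta(\cdot,\cdot\,;\mathbf D)$ and every law $\nu$,
\[
W(\mu,\nu)\lesssim b\sqrt{K\,H(\nu|\mu)}.
\]
\end{prop}

\begin{proof}
We view the items as nodes. Light sides are leaves, the first dark polygon has arity $p-1$, and the other dark polygons have arity $p$. The letters of an item, handle excluded, then have charge $1$ minus its arity. By the cycle lemma, listing the nodes in postorder is a bijection from trees on the items to cyclic orders. The postorder word of a subtree has charge $1$ and nonnegative levels, and each of its leaves starts at a level equal to its rank.

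Couple $w\sim\mu$ and $w'\sim\nu$ by applying Section~\ref{secexp} to these trees, independently of $\mathbf D$, the position of the handle being a mark. Detach the cut nodes, and put a dummy opening letter in each emptied slot. Both trees fall into the same pieces. For a cut node $z$, let $D^z$ be the largest possible depth of the postorder word of its piece after the words $u_e$ are substituted. We claim that
\begin{equation}\label{eqDelta}
\Delta(w,w';\mathbf D)\lesssim R(w)+R(w')+\max_eD_e+\sum_{z\text{ cut}}(1+D^z),
\end{equation}
where $R(w)$ is the range of the word of $w$.

Indeed, this word is of the form $\alpha\beta$, where $\beta\alpha$ is the postorder word. After substitution, $[\alpha]$ and $[\beta]$ are $\lesssim R(w)+\max_eD_e$. By Lemma~\ref{lemword}(\textit i), the first three terms of \eqref{eqDelta} pay for passing to postorder words on both sides, and for a change of handle. Once placed between $x$ and $y$, both postorder words are assembled from the same pieces, starting from the word made of $x$, a dummy letter and $y$. Lemma~\ref{lemword}(\textit{ii}) gives the last term. This term also bounds the number of changed successors, which proves \eqref{eqDelta}.

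If $z$ is a leaf, then $\E D^z\le\E D\le b$. Otherwise, $D^z$ is at most the sum of $(D_e-\operatorname{rank}e)_+$ over the light sides $e$ of the at most $p$ subtrees $T^s$, where $s$ is a slot of $z$. Given the past at the visit of $z$, let $G(h)$ be the mean number of leaves of rank $h$ in one of these subtrees. By Lemma~\ref{lemsub}(\textit{ii}), $G(h)\le1$. Since $\sigma(T^s)^2\lesssim K$, Lemma~\ref{lemsub}(\textit i) gives $\sum_hG(h)\le\E\sigma(T^s)^2\lesssim\sqrt K$. Therefore
\[
\sum_hG(h)(D-h)_+\lesssim\min(D^2,D\sqrt K),
\]
and the conditional mean of $D^z$ is $\lesssim b$. By Proposition~\ref{propcoup}, the sum in \eqref{eqDelta} has mean $\lesssim b\sqrt{K(1+H)}$, where $H=H(\nu|\mu)$.

Next, $\E\max_eD_e\le\sqrt K+K\,\E[D\mathbf 1_{D>\sqrt K}]\le b\sqrt K$. Finally, $\E R(w)+\E R(w')\lesssim\sqrt{K(1+H)}$, by Proposition~\ref{proprange} for one tile and \eqref{eqent}. Thus $W(\mu,\nu)\lesssim b\sqrt{K(1+H)}$ for every $\nu$, and Lemma~\ref{lemtrans} removes the additive $1$.
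\end{proof}

\subsection{Any number of faces}

\paragraph{Setting.}
Fix a type of $p$-constellations with $n$ edges, with the tiles numbered by nonincreasing arity. The closure of $(w,T)$ gives each side of each tile a successor around its tile and a mate, namely the side to which it is glued or sewn. Let $\dd^*\big((w,T),(w',T')\big)$ be the number of sides whose successor or mate differs in the two closures.

\begin{thm}\label{thmcode}
Let $\mu$ be the uniform law on pairs $(w,T)$. For the pseudometric $\dd^*$ and every law $\nu$, we have $W(\mu,\nu)\lesssim\sqrt{n(1+H(\nu|\mu))}$.
\end{thm}

\begin{proof}
We apply Section~\ref{secexp}, with the shapes as marks, and write $H=H(\nu|\mu)$. For a tile $j$, let $\mathbf D^j$ list the depths of the words of the subtrees $T^e$ held by its slots, computed with the shapes $w$. Given the past at the visit of $j$, its coordinates have the same law. Moreover, $\mathbf D^j$ is conditionally independent of $(w_j,w'_j)$, whichever couplings are used in the marking steps. We couple $w_j$ with $w'_j$ by Proposition~\ref{propface}, applied with the conditional law of $\mathbf D^j$. By Corollary~\ref{cordepth} in the contracted tree, with $K=K_j$, the corresponding constant $b$ is $\lesssim1+\log(m_j/\kappa_j)$. The Cauchy--Schwarz inequality, Lemma~\ref{lemstart} and Proposition~\ref{propcoup} give
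\begin{equation}\label{eqshapes}
\E\sum_j\Delta(w_j,w'_j;\mathbf D^j)\lesssim\bigg(\sum_jK_j\,\E\Big[\big(1+\log(m_j/\kappa_j)\big)^2\Big]\bigg)^{1/2}\bigg(\sum_j\E H_j\bigg)^{1/2}\lesssim\sqrt{nH}.
\end{equation}

Detaching the cut tiles from $T$ or from $T'$, and ignoring the leaves, yields the same forest $f$. Let $g(w)$ be the partial gluing in which the tiles have shapes $w$, handles are glued according to $f$, and sides are matched within the word of each component of $f$. Let $U(w)$ be its number of sides without a mate. A component of depth $D$ contributes $2+2D$ to this number.

By Lemma~\ref{lemword}(\textit{ii}), assembling the components into $T$ changes $\lesssim U(w)$ mates. It thus leaves $\lesssim U(w)$ sides to be matched cyclically. So the closure of $(w,T)$ differs from $g(w)$ at $\lesssim U(w)$ sides. Likewise, the closure of $(w',T')$ differs from $g(w')$ at $\lesssim U(w')$ sides. If $g(w)$ and $g(w')$ differ at $\Gamma$ sides, then $U(w')\le U(w)+\Gamma$. Hence
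\begin{equation}\label{eqsplit}
\dd^*\big((w,T),(w',T')\big)\lesssim U(w)+\Gamma.
\end{equation}

To bound $\Gamma$, replace $w_j$ by $w'_j$ one tile at a time, in the order of the visits. When tile $j$ is treated, its descendants in $f$ still have their shapes from $w$. The subtree of $f$ at a slot $e$ of $j$ is obtained by pruning $T^e$, so its depth is at most $D^j_e$. Thus $\Gamma\lesssim\sum_j\Delta(w_j,w'_j;\mathbf D^j)$, and $\E\Gamma\lesssim\sqrt{nH}$ by \eqref{eqshapes}.

To bound $U(w)$, note that the component of a cut tile $j$ has depth at most $R(w_j)+\max_eD^j_e$. Given the past at the visit of $j$, this has mean $\lesssim\sqrt{K_j}$, by Proposition~\ref{proprange} and the tail bound of Corollary~\ref{cordepth}. Proposition~\ref{propcoup} then gives $\E U(w)\lesssim\sqrt{n(1+H)}$. We conclude by \eqref{eqsplit}.
\end{proof}

\paragraph{Back to constellations.}
Name each edge of a closure after the side of a dark polygon that it carries. The permutation $\delta$ and the set of inner edges are then the same for all closures. The edge $\lambda(e)$ is found by following at most three mates or successors, and each of these is used for a bounded number of edges $e$. With this naming,
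\begin{equation}\label{eqlip}
\#\{e:\lambda(e)\ne\lambda'(e)\}\lesssim\dd^*\big((w,T),(w',T')\big).
\end{equation}
Theorem~\ref{thmmain} for constellations now follows from Proposition~\ref{propclos}, Theorem~\ref{thmcode} and Lemma~\ref{lemtrans}.

\section{Quasiconstellations and general maps}\label{secext}

\paragraph{Quasiconstellations.}
We use the following result of \cite[Sections~3 and~4]{BK}. Consider a type $(b_1,b_2,\dots)$ whose coordinates after the second are multiples of $p$. Assume that $b_1\ge2$ and $b_2\ge0$, where $b_2=0$ means that the second face is absent. Then uniform hypermaps of types $(b_1,b_2,\dots)$ and $(b_1-1,b_2+1,\dots)$ can be coupled so that the second is obtained from the first by slitting along an oriented geodesic, sliding by one unit and sewing back. The other faces are left intact.

Let $\rho$ be the diameter of the first hypermap, seen as an undirected graph. The geodesic has length at most $(p-1)\rho$, so the two hypermaps are at sewing distance $\lesssim1+\rho$. A shortest path from any vertex to the slit survives the operation. Hence the diameter of the second hypermap is also $\lesssim1+\rho$.

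\begin{proof}[End of the proof of Theorem~\ref{thmmain}]
Assume that $a_1$ and $a_2$ are not multiples of $p$, and let $q$ be the remainder of $a_2$ modulo $p$. Start from a uniform constellation $M_0$ of type $(a_1+q,a_2-q,a_3,\dots,a_r)$. After $q<p$ of the above operations, we obtain a uniform quasiconstellation $M$ of type $\mathbf a$. The diameter of $M_0$ is at most twice the range of the word encoding it. Proposition~\ref{proprange} thus gives $\np{\dd(M_0,M)}\lesssim\sqrt n$.

Extend $F$ to a $1$-Lipschitz function on all $p$-hypermaps with $n$ edges. Then
\[
\np{F(M)-\E F(M_0)}\le\np{\dd(M_0,M)}+\np{F(M_0)-\E F(M_0)}\lesssim\sqrt n,
\]
which implies \eqref{eqmain}.
\end{proof}

\paragraph{General maps.}
Take a quadrangulation with a distinguished vertex $v$. Going around a face, the distance from $v$ increases along two sides. The Ambj\o rn--Budd rule joins the two corners at which these sides start. If the quadrangulation is uniform among rooted pointed ones with $n$ faces, the new edges form a map that is uniform among rooted pointed maps with $n$ edges, for a suitable rooting convention \cite{AB13}, \cite[Section~2]{BJM14}. By reflection, the direction chosen around the faces does not matter.

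\begin{proof}[Proof of Theorem~\ref{thmgen}]
Take $p=2$ and the type $(4,\dots,4)$ with $n$ faces. Apply the rule to the closure of $(w,T)$, pointed as in Proposition~\ref{propclos}. The half-edges of the new map correspond to the edges of the closure that are not inner. Their pairing and their rotation around vertices are the first-return maps of $\lambda$ and of $\lambda\delta^{-1}$ to this set. Two first-return maps to the same set differ in no more places than the original permutations do. By \eqref{eqlip}, the new map is therefore an $O(1)$-Lipschitz function of $(w,T)$. By Theorem~\ref{thmcode} and Lemma~\ref{lemtrans}, its law $\mu_\bullet$ satisfies \eqref{eqmain}.

It remains to remove the bias due to the pointing. Let $\mu$ be the uniform law on rooted maps, and $N$ the number of vertices. By duality, $\E_\mu N=(n+2)/2$, so $\mu_\bullet$ has density $2N/(n+2)$ with respect to $\mu$. The function $N$ is $2$-Lipschitz, and its mean under $\mu_\bullet$ is at least $(n+2)/2$. Hence $\mu_\bullet(N\le n/4)\le2e^{-cn}$ for some absolute $c>0$. For every event $A$, it follows that
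\[
\mu(A)\le6\,\mu_\bullet(A)+(n+2)\,e^{-cn}.
\]
Apply this to $A=\{|F-\E_{\mu_\bullet}F|\ge t\}$. Sewing distances are at most $4n$, so only the values $t\le4n$ matter. We obtain $\np{F(M)-\E_{\mu_\bullet}F}\lesssim\sqrt n$, which implies \eqref{eqmain}.
\end{proof}

\end{document}
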